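# Convergent quasinormal mode expansions for smooth potentials and for black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nollert and Price proved that one model potential, modified by a delta function, has waveforms that are convergent sums of quasinormal (QN) oscillations. We show that convergence is a general phenomenon. (i) For every integrable potential of compact support, however smooth, the QN series converges to the waveform after an explicit travel time, if its terms are summed in groups that depend only on the potential. The proof needs no information about the location of the QN frequencies. (ii) The same theorem applies to unmodified Schwarzschild–de Sitter black holes and, with a branch cut term, to Schwarzschild black holes. For scalar and odd parity gravitational perturbations of Schwarzschild, the convergence is absolute and no grouping is needed. (iii) Every nonzero, nonnegative, integrable potential has an arbitrarily weak modification whose QN series converges absolutely and uniformly from the initial time, for all finite energy data in a given interval.

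## I. Introduction and Outline

The radiation from a perturbed black hole is commonly modeled by a sum of damped QN oscillations. These are not eigenfunctions of a self-adjoint problem, so nothing guarantees that adding more of them improves the model. For arbitrary data at arbitrary times an expansion is impossible [1]. We ask when the full series converges, at a fixed time, to the waveform produced by localized data.

Most positive answers have relied on a singularity of the potential. This is so for the expansions in the Regge problem [2]. Ching, Leung, Suen and Young [3] argued by WKB methods that discontinuities make the modes complete, and proposed inducing completeness by a small change of the potential. Nollert and Price [4] proved this for a truncated dipole potential with an added spike, for data whose width is limited in terms of their smoothness. Beyer [5] proved late time convergence for the smooth Pöschl–Teller potential, using its explicit solutions. For general compactly supported potentials [6] and for Schwarzschild–de Sitter holes [7], the standard theorems give expansions that are only asymptotic as $t\to\infty$.

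For black holes the expected answer is known. Building on Leaver [8] and Andersson [9], recent work [10,11] identifies the region of convergence as $t>|x|+|y|$, where $x$ and $y$ are the tortoise coordinates of observer and source. This work has been extended to Kerr holes [12]. It rests on formal asymptotics of the residues, supported by numerics.

These treatments of convergence all begin by locating the high overtones. We avoid that step. The modulus of an analytic function always has a path of steepest ascent, and we use such paths to build contours on which the Wronskian cannot be too small. Grouping the terms of an exponential series is an idea from the theory of mean periodic functions [13]. To our knowledge, the convergence theorem obtained here is new both for general compactly supported potentials and, as a rigorous result, for black holes.

Section II states the general theorem and Sec. III applies it to black holes. Section IV proves induced completeness, with no grouping and no waiting time, for general nonnegative potentials. The general theorem is proved in Appendices I and II. Appendix III treats the high overtones of Schwarzschild.

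## II. Complete QN systems

### A. The wave equation and its QN frequencies

We consider

$$\partial_t^2\Psi-\partial_x^2\Psi+V(x)\Psi=0,\qquad x\in\mathbb R. \tag{1}$$

The potential is real. It is an integrable function plus at most finitely many delta functions. The Cauchy data $\psi_0=\Psi|_{t=0}\in H^1$ and $\psi_1=\partial_t\Psi|_{t=0}\in L^2$ are real and supported in a compact set $I$. The time dependence is $e^{i\omega t}$, and we write $d=\operatorname{Im}\omega$, so damped modes have $d>0$.

For $d<0$ let $f_\pm$ be solutions of $f''=(V-\omega^2)f$ that decay at $\pm\infty$. Put

$$F=\frac{f_-'f_+-f_-f_+'}{2i\omega},\qquad G(\omega,x,y)=\frac{f_-(x_<)f_+(x_>)}{2i\omega F}, \tag{2}$$

where $x_<=\min(x,y)$ and $x_>=\max(x,y)$. The transform of the solution is $\hat\Psi=\int G\,(\psi_1+i\omega\psi_0)\,dy$. Using the equation for $G$ and integrating by parts, we get

$$\hat\Psi(\omega,x)=\frac{\psi_0(x)}{i\omega}+\int\Big[G\psi_1-\frac{\partial_yG\,\psi_0'+VG\psi_0}{i\omega}\Big]dy. \tag{3}$$

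For a large constant $\gamma$,

$$\Psi(t,x)=\lim_{\tau\to\infty}\frac1{2\pi}\int_{-\tau-i\gamma}^{\tau-i\gamma}e^{i\omega t}\,\hat\Psi\,d\omega. \tag{4}$$

The limit is locally uniform in $x$ and $t>0$, and uniform for data of bounded norm. Indeed, for $d\le0$ and large $|\omega|$, the Born series shows that $\hat\Psi=O(|\omega|^{-1})$ and that $\hat\Psi$ differs from its $V=0$ value by $O(|\omega|^{-2})$. For $V=0$, d'Alembert's formula and Plancherel's theorem show that $i\omega\hat\Psi-\psi_0(x)$ is square integrable on the line $d=-\gamma$. Thus $\hat\Psi-\psi_0(x)/i\omega$ is integrable on that line, with tails $O(\tau^{-1/2})$. The remaining term is elementary.

We allow two kinds of behavior to the right of a point $b$.

* **Type E.** For $x>b$, $V$ is a convergent series $\sum_{n\ge1}v_ne^{-n\kappa x}$ with $\kappa>0$. This includes the case $V=0$ for $x>b$.
* **Type P.** The restriction of $V$ to $x>b$ extends holomorphically to a domain
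$$\mathcal D=\{\operatorname{Re}z>b\}\cup\{|z|>c,\ |\arg z|<4\pi/5\},$$
and $V=O(|z|^{-2})$ as $z\to\infty$ in $\mathcal D$.

We call $V$ *admissible with ends $a\le b$* if $V(x)$ has one of these types to the right of $b$, and $V(-x)$ has one of them to the right of $-a$. Nothing further is required on $[a,b]$.

Appendix I continues $G$ to $d>0$, with the symmetry $G(-\omega^*)=G(\omega)^*$. If both ends are of type E, then $G$ is meromorphic in the whole plane. Otherwise it is meromorphic in the plane cut along the nonnegative imaginary axis. Its poles $\omega_k$ are the QN frequencies, and the QN terms are

$$\Psi_k(t,x)=i\operatorname*{Res}_{\omega=\omega_k}e^{i\omega t}\hat\Psi. \tag{5}$$

A simple pole gives $a^k(x)e^{i\omega_kt}$. At a multiple pole the coefficient is a polynomial in $t$.

### B. The completeness theorem

A *grouping* is an increasing sequence of bounded domains $D_n$ that exhaust the plane.

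When there is a cut, we fix a contour that descends its left side, circles the origin counterclockwise at a small radius, and ascends its right side. It is indented outward around any poles on the cut. Let $B_n$ be the integral of $e^{i\omega t}\hat\Psi/2\pi$ over the part of this contour in $D_n$. Poles enclosed by the contour are counted in $B_n$ and omitted from the sums below.

Define

$$T(x,y)=|x_<-a|+(b-a)+|x_>-b|. \tag{6}$$

This is the travel time between source and observer by way of the two ends.

**Theorem 1.** *Let $V$ be admissible. There is a grouping, depending only on $V$, such that for all Cauchy data*

$$\Psi(t,x)=\lim_{n\to\infty}\Big[\sum_{\omega_k\in D_n}\Psi_k(t,x)+B_n(t,x)\Big]\qquad\text{for }t>\max_{y\in I}T(x,y). \tag{7}$$

*The convergence is uniform on compact subsets of this region of $(t,x)$, and for data of bounded norm supported in $I$. The term $B_n$ is absent if both ends are of type E, and in particular if $V$ is supported in $[a,b]$.*

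For an outside observer, meaning $x\ge b$ and $x\ge y$, no earlier time works for all admissible potentials. To see this, take $V=v\,\delta(x-a)$ with $v>0$. Then $T=|x-a|+|y-a|$, and the retarded Green function is

$$\tfrac12\theta(t-|x-y|)-\tfrac12\theta(t-T)\big[1-e^{-v(t-T)/2}\big].$$

Its only QN term is $\frac12e^{-v(t-T)/2}$, which exceeds the Green function at every $t<T$.

## III. Black holes

Let $N(r)=1-2M/r-\Lambda r^2/3$, with $M>0$ and $0\le9\Lambda M^2<1$. Conformally coupled scalar, electromagnetic and odd parity gravitational perturbations ($s=0,1,2$) obey (1) with

$$V=N\Big[\frac{\ell(\ell+1)}{r^2}+\frac{2M(1-s^2)}{r^3}\Big],\qquad x=\operatorname{Re}\int_0^r\frac{dr'}{N(r')}. \tag{8}$$

The path of integration avoids the zeros of $N$. For $\Lambda=0$ this gives $x=r+2M\ln(r/2M-1)$.

**Theorem 2.** *Fix $\ell$, and let $t>|x|+\max_{y\in I}|y|$.*

*(a) If $\Lambda>0$, the QN series converges in groups to $\Psi(t,x)$.*

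*(b) If $\Lambda=0$, Eq. (7) holds with the cut term.*

*(c) If $\Lambda=0$ and $s=0$ or $2$, the QN series and the cut integral each converge absolutely, and their sum is $\Psi(t,x)$.*

*Proof.* Part (c) is proved in Appendix III. For (a) and (b) we show that $V$ is admissible with $a=b=0$. That the singularity $r=0$ selects this point was recognized in [11].

The variable $u=1/r$ satisfies

$$\frac{du}{dx}=p(u)\equiv2Mu^3-u^2+\frac\Lambda3,\qquad V=-p(u)\big[\ell(\ell+1)+2M(1-s^2)u\big].$$

The residues of $1/p$ are real, so $\xi(u)=\operatorname{Re}\int_\infty^u du'/p(u')$ is single valued off the zeros of $p$. It tends to zero as $u\to\infty$.

Continue $u(x)$ along a complex path. By uniqueness it never reaches a zero of $p$, so $\operatorname{Re}x=\xi(u(x))$ throughout. The continuation can fail only if $u\to\infty$, and this forces $\operatorname{Re}x\to0$. By the monodromy theorem, $u$ and $V$ extend holomorphically to each half plane $\pm\operatorname{Re}x>0$.

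The black hole horizon is a simple zero $u_h$ of $p$, with $\kappa=p'(u_h)>0$. Near it, $e^{\kappa x}$ is a holomorphic coordinate on the $u$ plane. Hence $u(x)$ has period $2\pi i/\kappa$ far to the left, and so in all of $\operatorname{Re}x<0$. It follows that $V$ is a holomorphic function of $e^{\kappa x}$ in the unit disk, vanishing at the center. The left end is therefore of type E. For $\Lambda>0$, the same argument at the cosmological horizon shows that the right end is of type E.

For $\Lambda=0$, let $|x|$ be large with $|\arg x|<4\pi/5$. The map $r\mapsto x-2M\ln(r/2M-1)$ is a contraction of the disk $|r-x|\le|x|/4$. Its fixed point continues $r(x)$ holomorphically and gives $V=O(|x|^{-2})$. The right end is therefore of type P. ∎

## IV. Induced completeness

By Theorem 1, cutting off a potential smoothly is enough to make its late waveforms pure QN sums. Nollert and Price [4] ask for more: convergence without grouping, uniformly from the arrival of the signal. We obtain this with a weak cavity of the kind proposed in [3], placed around both the data and the observer.

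**Theorem 3.** *Let $V\ge0$ be integrable, with $\int V>0$, and let $I\subset[-X,X]$. For $L>2X$ and $v>0$ put*

$$U=V\,\mathbf 1_{[-L,L]}+v\,\delta(x-L)+v\,\delta(x+L),$$

*and let $\Psi_U$ be the solution for this potential.*

*(a) As $L\to\infty$ and $v\to0$, $\Psi_U\to\Psi$ uniformly on $t\ge0$, $|x|\le X$.*

*(b) The QN frequencies of $U$ are damped, and all but finitely many are simple. Its QN series converges absolutely and uniformly to $\Psi_U$ on $t\ge0$, $|x|\le X$.*

This covers the Regge–Wheeler and Zerilli potentials, and all finite energy data supported in $I$.

In this section $f_\pm\sim e^{\mp i\omega x}$ at $\pm\infty$. We measure solutions by $\|f\|_x=|f(x)|+|f'(x)/\omega|$.

### A. Size of the change

For $|x|\le X$ and all large $L$,

$$|\phi(x)|^2\le C\int\big(|\phi'|^2+U|\phi|^2\big), \tag{9}$$

with $C$ independent of $L$ and $v$. The same holds with $V$ in place of $U$. To prove it, average $|\phi(x)|\le|\phi(y)|+|x-y|^{1/2}\|\phi'\|_2$ against $V(y)$ over a fixed interval on which $\int V>0$.

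Use the spectral theorem to split each solution into a part with $\omega^2\in J=[\eta,1/\eta]$ and a remainder. By (9) and conservation of energy, the remainder is bounded at all times by a constant times the square root of its energy.

Stone's formula expresses the part in $J$, and its energy, through $G$ at real $\omega$ with $\omega^2\in J$. There $|F|\ge1$, because $1/F$ is the transmission amplitude. Since $\int|U-V|\to0$, the Volterra equations for $f_\pm$ show that $G_U\to G_V$ uniformly for these $\omega$ and $|x|,|y|\le X$. Thus the parts in $J$ converge uniformly in $t$, and their energies converge.

The total energies for $U$ and $V$ are equal, so the energies of the remainders also converge. For $V$, that energy tends to zero with $\eta$, since zero is not an eigenvalue. This proves (a).

### B. The QN spectrum

Because $U\ge0$, there are no poles with $d<0$. There are none at real $\omega\ne0$, where $|F|\ge1$. At $\omega=0$ the Wronskian is $\int f_+U>0$. So all the modes are damped.

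For $d\ge0$ and $-L\le x<L$, iterate

$$f_+(x)=e^{-i\omega x}+\int_{(x,L]}\frac{\sin\omega(z-x)}{\omega}f_+(z)\,U(z)\,dz.$$

The terms of second and higher order in $U$ sum to $O(|\omega|^{-2}e^{(2L-x)d})$. In the first order term, $\int_x^LV(z)e^{2i\omega(L-z)}dz\to0$ uniformly, by the Riemann–Lebesgue lemma. Hence, uniformly as $|\omega|\to\infty$ with $d\ge0$,

$$f_+(x)=\big[1+O(|\omega|^{-1})\big]e^{-i\omega x}-\frac{v+o(1)}{2i\omega}\,e^{i\omega(x-2L)}. \tag{10}$$

The same formula holds for $f_+'/i\omega$, with the sign of the first term reversed.

Substitute (10) in $F=1+(2i\omega)^{-1}\int e^{i\omega z}f_+U\,dz$ and use the Riemann–Lebesgue lemma again. The result is

$$F=1+E+o(1+|E|),\qquad E=\frac{v^2e^{-4i\omega L}}{4\omega^2}. \tag{11}$$

By Rouché's theorem, the large zeros of $F$ are simple and are given by

$$\omega_n=\frac{(2n+1)\pi}{4L}+\frac i{2L}\ln\frac{\pi n}{vL}+o(1), \tag{12}$$

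together with their mirror images $-\omega_n^*$. Cauchy's estimate gives $F'(\omega_n)\to4iL$. From (10) and its counterpart for $f_-$ we also have

$$\|f_\pm\|_x\le C\big(e^{\pm xd}+|E|^{1/2}e^{\mp xd}\big). \tag{13}$$

### C. The mode sum

Close the contour in (4) by a rectangle with sides $\operatorname{Re}\omega=\pm\tau$ and top $d=\tau$, where $\tau=n\pi/2L$. The pieces with $d\le0$ contribute $O(1/\tau)$. On the rest of the sides $\operatorname{Re}E\ge0$, and on the top $|E|\to\infty$. So $|F|\ge(1+|E|)/2$ there for large $n$.

For $|x|,|y|\le X$, Eq. (13) gives

$$\|f_-\|_{x_<}\|f_+\|_{x_>}\le C\big[e^{2Xd}(1+|E|^{1/2})+|E|\big]\le C|\omega|^{X/L}(1+|E|),$$

because $e^{2Xd}=(2|\omega||E|^{1/2}/v)^{X/L}$. By (3), $\hat\Psi=O(\tau^{X/L-1})$ on the added contour. Since $|e^{i\omega t}|=e^{-td}$, its contribution tends to zero for $t>0$. The QN series therefore converges to $\Psi_U$ for $t>0$.

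For absolute convergence, note that at a simple pole

$$\Psi_n=\frac{e^{i\omega_nt}f_+(x)}{2\omega_nF'(\omega_n)}\int\Big[f_-\psi_1-\frac{f_-'\psi_0'+Vf_-\psi_0}{i\omega_n}\Big]dy.$$

At $\omega_n$ we have $|E|\to1$. Thus $\|f_-\|_0\le C$ and $|f_+(x)|\le Ce^{Xd}\le Cn^{X/2L}$.

Integrate the differential equation from $y=0$, as in (15) below. On $[-X,X]$, both $f_-$ and $f_-'/\omega_n$ are then combinations of $e^{\pm i\omega_ny}$ with bounded coefficients, up to errors $O(e^{Xd}/n)$. Hence, for $t\ge0$,

$$|\Psi_n|\le Cn^{X/L-1}\beta_n,\qquad \beta_n=\frac1n+\sum_{\phi\in\{\psi_0',\psi_1\}}\sum_\pm\Big|\int_{-X}^X\phi(y)e^{i\omega_n(X\pm y)}dy\Big|. \tag{14}$$

Each integral is the value at $\omega_n$ of a function in the Hardy space $H^2$ of the upper half plane. Carleson's embedding theorem [14] says that such values are square summable if every square of side $l$ standing on the real axis contains at most $Cl$ of the points. This condition holds by (12), so $\sum\beta_n^2<\infty$.

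Since $X/L<1/2$, the Cauchy–Schwarz inequality shows that the bounds (14) are summable. The expansion extends to $t=0$ by continuity. This proves (b). ∎

## V. Discussion

Convergence of the QN series at late times does not require discontinuities. The spikes in Sec. IV serve to make the series valid from the start and summable term by term.

Our results have limits. We have not decided whether grouping is ever unavoidable in Theorem 1. The black hole results hold for one multipole at a time and do not cover rotating holes. The conjecture of [4] on positive measures of excitation is a separate question, which we have not addressed.

## Appendix I. Continuation of the outgoing solutions

The constructions here are classical in potential scattering. What we need are bounds that hold up to the imaginary axis. Let $S=\{\omega\ne0:|\arg\omega|<3\pi/4\}$.

*Lemma 1.* For admissible $V$, the solutions $f_\pm$ can be normalized to be holomorphic in $\omega\in S$, and entire for an end of type E, so that the following statements hold. Here $a'<a$ and $b'>b$ are arbitrary, $x$ lies in a bounded set, and $|\omega|\ge1$.

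(i) In $S$, $\|f_\pm\|_x\le Ce^{C|\omega|}$.

(ii) Let $\operatorname{Re}\omega\ge0$. If $d\le0$, then $\|f_\pm\|_x\le Ce^{\pm xd}$. If $d\ge0$, then
$$\|f_+\|_x\le Ce^{(b'+|x-b'|)d},\qquad \|f_-\|_x\le Ce^{(-a'+|x-a'|)d}.$$

(iii) $F\to1$ as $\operatorname{Re}\omega\to+\infty$, uniformly for bounded $d$.

*Proof.* For any solution $f$, the functions $g_\pm=f\pm f'/i\omega$ obey $g_\pm'=\pm i\omega g_\pm\pm Vf/i\omega$. Let $f^0$ be the $V=0$ solution with the same Cauchy data at $x_0$. Gronwall's inequality gives

$$\|f\|_x+|\omega|\,\|f-f^0\|_x\le Ce^{|d||x-x_0|}\|f\|_{x_0}. \tag{15}$$

It is therefore enough to prove three things for $x\ge b'$, with $f_+=e^{-i\omega x}m$:

* $m$ and $m'$ are $O(e^{C|\omega|})$ in $S$;
* they are bounded for $\operatorname{Re}\omega\ge0$;
* $m\to1$ in the limit of (iii).

The left end follows by reflection. The equation for $m$ is $m''-2i\omega m'=Vm$.

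*Type E.* Put

$$m=\rho(\omega)\sum_{n\ge0}c_ne^{-n\kappa x},\qquad \rho=1-e^{-4\pi\omega/\kappa},$$

where $c_0=1$ and $n\kappa(n\kappa+2i\omega)c_n=\sum_{j=1}^nv_jc_{n-j}$. Fix $b''\in(b,b')$ and let $w=\sum|v_j|e^{-j\kappa b''}$. Induction on the partial sums gives

$$\sum_{n\ge0}|c_n|e^{-n\kappa b''}\le\prod_{n\ge1}\Big(1+\frac{w}{n\kappa\,|n\kappa+2i\omega|}\Big). \tag{16}$$

Let $n_*$ be a positive integer nearest to $2d/\kappa$. For $n\ne n_*$ we have $|n\kappa+2i\omega|\ge\kappa|n-n_*|/2$. By the Cauchy–Schwarz inequality, the product over these $n$ is bounded independently of $\omega$.

The remaining factor is singular at $\omega=in_*\kappa/2$, where $\rho$ vanishes. Its product with $|\rho|$ is bounded for $\operatorname{Re}\omega\ge0$ and is $O(e^{C|\omega|})$ everywhere. So $m$ and $m'$ are entire in $\omega$ and obey the required bounds. As $\operatorname{Re}\omega\to+\infty$, both $\rho$ and the product in (16) tend to one, so $m\to1$.

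*Type P.* Solve

$$m(z)=1+\int_z^{z+e^{i\theta}\infty}\frac{1-e^{-2i\omega(\zeta-z)}}{2i\omega}\,V(\zeta)m(\zeta)\,d\zeta.$$

Suppose that the ray lies in $\mathcal D$ and that $-\pi\le\arg\omega+\theta\le0$. Then the exponential has modulus at most one, and iteration converges, with

$$m=1+O(|\omega|^{-1}),\qquad m'=O(1). \tag{17}$$

Since $V=O(|\zeta|^{-2})$, Cauchy's theorem shows that each iterate is unchanged when the ray is rotated subject to these two conditions. The different rays thus give analytic continuations of one solution.

The rays $\theta=0$ and $\theta=-\pi/2$ from real $x\ge b'$ cover $-\pi\le\arg\omega\le\pi/2$. The rest of $S$ is covered by the ray $\theta=-3\pi/4$ from a fixed point $z=-ic'$ with $c'$ large. Integrating the differential equation from that point to $x$, along a fixed path in $\mathcal D$, costs at most a factor $Ce^{C|\omega|}$. ∎

## Appendix II. Proof of convergence

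We use only the following consequences of Lemma 1. The function $F$ is holomorphic in $S$ and has property (iii). There are constants $A,C_0\ge1$ such that, for $|\omega|\ge1$,

$$|F|\le C_0e^{A|\omega|}\ \text{ in }S,\qquad |F|\le C_0e^{A\max(d,0)}\ \text{ for }\operatorname{Re}\omega\ge0. \tag{18}$$

For $K\ge2$ and large $R$, define the quarter annulus

$$\Omega=\{\operatorname{Re}\omega\ge0,\ d\ge0,\ R/K\le|\omega|\le KR\}.$$

Double integrals are with respect to area.

*Lemma 2.* There is a constant $C$, depending only on $F$ and $K$, such that for all large $R$ and all $Y\ge1$,

$$\iint_{\Omega\cap\{d\le Y\}}|F'/F|\le CRY.$$

*Proof.* Let $\Phi$ be holomorphic in the unit disk, with $|\Phi|\le1$ and $|\Phi(0)|\ge e^{-H}$. Its canonical factorization [14] involves its zeros $z_j$ and a positive measure of mass $\mu$ on the circle, with $\sum(1-|z_j|)+\mu\le H$. On a compact subset of the disk,

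$$|\Phi'/\Phi|\le C\Big[\mu+\sum_j\frac{1-|z_j|}{|z-z_j|}\Big].$$

So the area integral of $|\Phi'/\Phi|$ over that subset is at most $CH$. By conformal mapping, this holds in any fixed bounded simply connected domain with a fixed base point. Dilating the configuration by $\lambda$ changes the bound to $C\lambda H$.

Suppose $Y\le R/16K$. Cover $\Omega\cap\{d\le Y\}$ by $O(R/Y)$ disks of radius $2Y$, centered at real points not less than $R/2K$. At the centers $|F|\ge1/2$. On the concentric disks of radius $4Y$, $|F|\le C_0e^{4AY}$. Each disk therefore contributes $O(Y^2)$, and the total is $O(RY)$.

Suppose $Y>R/16K$. Use the domain $S\cap\{R/2K<|\omega|<2KR\}$, with base point $R$. Here $H=O(R)$, so the integral over all of $\Omega$ is $O(R^2)=O(RY)$. ∎

*Lemma 3.* Let $0<\varepsilon<1$. Outside any given disk there is a simple rectifiable path $\Gamma$, running through the open first quadrant from the positive real axis to the positive imaginary axis, on which $F\ne0$ and

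$$\int_\Gamma\frac{e^{-2\varepsilon d}}{|\omega F|}\,|d\omega|\le\varepsilon. \tag{19}$$

*Proof.* Define

$$g=Fe^{-i\varphi},\qquad \varphi(\omega)=\varepsilon\omega-\frac{\varepsilon R}4\Big[\Big(\frac\omega R\Big)^{3/2}+\Big(\frac\omega R\Big)^{1/2}\Big].$$

For $0\le\vartheta\le\pi/2$, both $\sin(3\vartheta/2)$ and $\sin(\vartheta/2)$ are at least $\frac12\sin\vartheta$. So in the first quadrant

$$\operatorname{Im}\varphi\le\varepsilon d-\frac{\varepsilon d}8\Big[\Big(\frac{|\omega|}R\Big)^{1/2}+\Big(\frac R{|\omega|}\Big)^{1/2}\Big].$$

Fix $K$ with $\varepsilon\sqrt K/8\ge A+1$. By (18), $|g|\le C_0$ on the real side of $\Omega$ and on both of its circular sides. Throughout $\Omega$,

$$|g|\le e^{\varepsilon d}|F|\le C_0e^{(A+1)d}. \tag{20}$$

*Choice of a phase.* Let $Z_\theta$ be the set of points of $\Omega$ at which $e^{-i\theta}g$ is real and positive. Since $|\nabla\arg g|=|g'/g|$, the coarea formula gives

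$$\int_0^{2\pi}\Big(\int_{Z_\theta}e^{-\varepsilon d/2}|d\omega|\Big)d\theta=\iint_\Omega e^{-\varepsilon d/2}|g'/g|\le C_1R.$$

For the inequality, sum Lemma 2 over the strips $Y-1\le d\le Y$, and note that $\varphi'$ is bounded on $\Omega$. The constant $C_1$ depends only on $F$ and $\varepsilon$.

The function $g$ has finitely many critical points in $\Omega$. We can therefore choose $\theta$ so that $Z_\theta$ contains none of them and

$$\int_{Z_\theta}e^{-\varepsilon d/2}|d\omega|\le C_1R. \tag{21}$$

*Choice of a starting point.* Fix a large height $d_0$, with $e^{\varepsilon d_0/3}>C_0$. Consider the horizontal segment from $R+id_0$ to $R+5\pi/\varepsilon+id_0$. As $R\to\infty$, we have $F\to1$ and $\varphi'\to\varepsilon/2$ within any fixed distance of $R$. So for large $R$, $|g|\ge e^{\varepsilon d_0/3}$ on the segment, and $\arg g$ changes along it by more than $2\pi$. The segment thus contains a point $\omega_0$ of $Z_\theta$.

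*The ascent.* Follow $Z_\theta$ from $\omega_0$ in the direction of increasing $|g|$. This lifts a ray of the $g$ plane. Since $Z_\theta$ contains no critical point, the lift continues as long as it remains in the interior of $\Omega$. Since $g$ is bounded on $\Omega$, it must reach the boundary. Since $|g|>C_0$ along it, it can do so only on the imaginary axis.

On this arc, (20) gives

$$|F|\ge e^{-\varepsilon d},\qquad d\ge d_1\equiv\frac{\varepsilon d_0/3-\ln C_0}{A+1}.$$

By (21), its contribution to (19) is at most

$$\frac KR\,e^{-\varepsilon d_1/2}\,C_1R=KC_1e^{-\varepsilon d_1/2}.$$

This is less than $\varepsilon/2$ if $d_0$ was chosen large enough, a choice that does not depend on $R$.

Finally, join $\omega_0$ to the real axis by a vertical segment, and delete any loops. For large $R$ the segment contributes at most $2d_0/R<\varepsilon/2$. The path lies in $|\omega|\ge R/K$, and $R$ may be as large as we wish. ∎

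*Proof of Theorem 1.* Apply Lemma 3 with $\varepsilon=1/n$, $n\ge2$. Choose $\Gamma_n$ outside a disk about the origin that has radius at least $n$ and contains the earlier paths. Let $\tau_n$ be its real endpoint. Let $D_n$ be bounded by $\Gamma_n$, its mirror image in the imaginary axis, and the lower semicircle joining $\pm\tau_n$. This grouping depends only on $V$.

On a compact subset of the region in (7), there is a $\delta>0$ with $t\ge T(x,y)+2\delta$ for all $y\in I$. Choose $a'$ and $b'$ so close to $a$ and $b$ that using them in (6) increases $T$ by at most $\delta$. In the first quadrant, for $|\omega|\ge1$ and $y\in I$, Lemma 1(ii) gives

$$\|f_-\|_{x_<}\|f_+\|_{x_>}\le Ce^{(t-\delta)d}.$$

This bounds the integral in (3) by $Ce^{(t-\delta)d}/|\omega F|$. The first term of (3) vanishes unless $x\in I$. In that case, evaluating the Wronskian at $x$ gives $|F|\le Ce^{(t-\delta)d}$, so this term obeys the same bound. Hence

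$$|e^{i\omega t}\hat\Psi|\le C\big(\|\psi_0\|_{H^1}+\|\psi_1\|_{L^2}\big)\frac{e^{-\delta d}}{|\omega F|}. \tag{22}$$

Take $\tau=\tau_n$ in (4). Close the contour by vertical segments up to $\pm\tau_n$, by $\Gamma_n$ and its mirror image, and by the contour around the cut if there is one. The segments contribute $O(1/\tau_n)$. For $n>2/\delta$, Eqs. (19) and (22) show that $\Gamma_n$ contributes $O(1/n)$. By symmetry, so does its mirror image. The residue theorem now gives (7), with the stated uniformity. ∎

## Appendix III. High overtones of the Schwarzschild hole

We prove Theorem 2(c) by supplying error bounds for a version of the monodromy argument of Motl and Neitzke [15]. Put

$$h=2\pi M,\qquad q=e^{-2h\omega},\qquad \sigma=2\cos(\pi s/2).$$

We use the normalization of Lemma 1, in which $\rho=1-q^2$ at the horizon.

*Lemma 4.* As $|\omega|\to\infty$ in the closed first quadrant, $F=1+(\sigma^2-1)q^2+o(1)$.

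*Proof.* First let $|\operatorname{Re}\omega|\le1$ and $d\to\infty$.

In $\operatorname{Re}x>0$, $r/2M-1$ is the Wright function of $x/2M-1$. It continues across the imaginary axis except at $\pm ih$. In $\operatorname{Re}x<0$, it is the principal Lambert function of $e^{x/2M-1}$. This has period $2ih$ and continues across the axis except at odd multiples of $ih$. The two continuations agree between $-ih$ and $ih$ [16].

Near $z\equiv x+ih=0$ we have $z=-r^2/4M+O(r^3)$. So, for either continuation,

$$V=\frac{s^2-1}{4z^2}+O(|z|^{-3/2}). \tag{23}$$

Consider a bounded path along the imaginary axis that meets no other singular point and avoids $z=0$ by a semicircle of radius $1/|\omega|$. If only the first term of (23) is kept, the solutions are $\sqrt\zeta\,I_{s/2}(\zeta)$ and $\sqrt\zeta\,K_{s/2}(\zeta)$, with $\zeta=-i\omega z$. They and their $\zeta$ derivatives are bounded on the path, and their Wronskian in $\zeta$ is constant. The modulus of the remainder in (23) has integral $O(|\omega|^{1/2})$ along the path. By variation of constants and Gronwall's inequality, the remainder changes the transfer matrices for $(f,f'/\omega)$ by $O(|\omega|^{-1/2})$.

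For large $\zeta$ with $\arg\zeta$ near $\pm\pi/2$, we have [16]

$$\sqrt{2\pi\zeta}\,I_\nu(\zeta)\sim e^\zeta\pm ie^{\pm i\pi\nu}e^{-\zeta},\qquad \sqrt{2\zeta/\pi}\,K_\nu(\zeta)\sim e^{-\zeta}.$$

On our path the errors are $O(1/|\zeta|)$. These formulas and the symmetry $z\to-z$ give two connection rules, valid up to $o(1)$.

* Passing upward on the right of $z=0$, $e^{-i\omega z}$ becomes $e^{-i\omega z}+i\sigma e^{i\omega z}$, and $e^{i\omega z}$ is unchanged.
* Passing downward on the left, $e^{i\omega z}$ becomes $e^{i\omega z}+i\sigma e^{-i\omega z}$, and $e^{-i\omega z}$ is unchanged.

Start from (17) at $x=-ic'$ and apply the first rule. At $x=0$, the pair $(f_+,f_+'/\omega)$ agrees up to $o(1)$ with that of

$$e^{-i\omega x}+i\sigma q\,e^{i\omega x}.$$

Define $\alpha$ and $\beta$ so that $f_-$ has the same Cauchy data at $x=0$ as $\alpha e^{i\omega x}+\beta e^{-i\omega x}$. By its series, $e^{-i\omega x}f_-$ has period $2ih$ and mean value $1-q^2$.

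Follow $f_-$ from $0$ to $-2ih$. By the second rule, $\alpha$ is unchanged and $\beta$ becomes $\beta+i\sigma\alpha/q$. In the mean along this path, the oscillating terms and the errors contribute $o(|\alpha|+|\beta|)$. The mean value and the periodicity therefore give, respectively,

$$\alpha=1-q^2+o(|\alpha|+|\beta|),\qquad (1-q^2)\beta=i\sigma q\,\alpha+o(|\alpha|+|\beta|).$$

Outside small fixed disks around the zeros of $1-q^2$, it follows that $\alpha=1-q^2+o(1)$ and $\beta=i\sigma q+o(1)$. Hence

$$F=\alpha-i\sigma q\beta+o(1)=1+(\sigma^2-1)q^2+o(1).$$

The maximum principle extends this into the disks.

The function $F-1-(\sigma^2-1)q^2$ thus tends to zero along the positive imaginary axis. By Lemma 1, it tends to zero along the positive real axis and is of exponential type in between. The Phragmén–Lindelöf theorem shows that it tends to zero uniformly in the quadrant. ∎

*Proof of Theorem 2(c).* For $s=0$ or $2$, Lemma 4 gives $F=1+3e^{-8\pi M\omega}+o(1)$. So $|F|\ge1$ far up the cut. By Rouché's theorem, the large zeros in the first quadrant are simple and have the values found in [15]:

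$$8\pi M\omega_n=\ln3+(2n+1)\pi i+o(1),\qquad F'(\omega_n)\to8\pi M.$$

By (22), the cut integrand is $O(e^{-\delta d})$ and $\Psi_n=O(e^{-\delta n/4M})$. The integral and the series both converge absolutely, and part (b) identifies their sum with $\Psi$. ∎
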